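\documentclass[a4paper]{amsart}
\usepackage{amssymb, enumerate, mathtools}
\usepackage{hyperref}

\renewcommand{\AA}{\mathbf{A}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\Zp}{\ZZ_p}
\newcommand{\Qp}{\QQ_p}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\la}{\mathrm{la}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\hV}{\widehat{V}}
\newcommand{\uh}{\underline{h}}
\newcommand{\um}{\underline{m}}
\newcommand{\ui}{\underline{i}}
\newcommand{\us}{\underline{s}}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
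\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Col}{Col}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Signed $p$-adic $L$-functions]{Signed $p$-adic $L$-functions for $\GL_2$ over arbitrary number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We decompose the unbounded $p$-adic $L$-functions of a cohomological cusp form on $\GL_2$ over any number field into bounded measures, indexed by a choice of sign at each non-ordinary prime above $p$. The non-ordinary primes must have degree one and the form must be principal series there, but the weight and the slopes are arbitrary. We show that at a non-ordinary prime of higher degree no such decomposition follows from the norm relations. In trivial weight we also determine exactly when the unbounded $L$-functions are characterized by interpolation and growth.
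\end{abstract}

\maketitle

\section{Introduction}

At a non-ordinary prime, the $p$-adic $L$-functions of a modular form do not lie in the Iwasawa algebra. Pollack \cite{pollack} showed that when $a_p = 0$ they are combinations of two bounded measures, with coefficients of a purely local nature. Sprung \cite{sprung} and Lei--Loeffler--Zerbes \cite{llz} extended this to $a_p \ne 0$.

Less is known over a number field $K \neq \QQ$. For $K$ imaginary quadratic with $p$ split, Loeffler \cite{loeffler} obtained a decomposition into four bounded measures, conjectured by B.D.~Kim, for forms of trivial weight with vanishing Hecke eigenvalues above $p$. Lei \cite{lei} allowed non-zero eigenvalues, and Deo \cite{deo} treated Bianchi forms of weight $(k,k)$ whose eigenvalues have valuation greater than $\lfloor k/(p-1) \rfloor$. Pairs of plus/minus functions for Hilbert modular forms were studied in \cite{parkshahabi, zhang}. Over a general field, unbounded $L$-functions were constructed by Barrera Salazar and Williams \cite{bw}, and Iovita and Pollack \cite{iovitapollack} defined algebraic plus/minus $L$-functions for elliptic curves when $p$ is totally split.

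In this paper we construct the signed decomposition over every number field. Let $\Pi$ be a cuspidal cohomological representation of $\GL_2/K$, of any weight and central character, and let $S$ be the set of primes above $p$ at which it is not ordinary. Suppose that for $\fp \in S$ we have $K_\fp = \Qp$ and $\Pi_\fp$ is a principal series, possibly ramified (with distinct characters if $p = 2$). Then $\Pi$ has $2^{|S|}$ $p$-adic $L$-functions $L_{\ui}$ on the ray class group modulo $p^\infty$. Our main result, Theorem \ref{thm:main}, is that there are unique bounded measures $L^{\us}$ with
\[ L_{\ui} = \sum_{\us \in \{\sharp, \flat\}^S} \Big( \prod_{\fp \in S} \Log_{\fp}(i_\fp, s_\fp) \Big) L^{\us}, \]
where $\Log_\fp$ is a $2 \times 2$ matrix depending only on $\Pi_\fp$ and the weight at $\fp$.

The argument of \cite{loeffler} deduces divisibility from the interpolation formula, so it needs the $L$-functions to be determined by that formula. Theorem \ref{thm:unique} gives the exact condition for this in trivial weight; for vanishing eigenvalues, it holds only over $\QQ$ and imaginary quadratic fields in which $p$ splits. We therefore decompose the coefficient module of the modular symbol, before passing to the quotient by the global units. For this we use the $p$-arithmetic cohomology with which Spie\ss\ \cite{spiess}, Deppe \cite{deppe} and Gehrmann \cite{gehrmann} treated ordinary forms.

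One would like to remove the condition $K_\fp = \Qp$. Theorem \ref{thm:nogo} shows that the local statement needed is false at every non-ordinary prime of higher degree, already for unramified representations of trivial weight, and even along a single $\Zp$-extension: no finite set of ``logarithms'' accounts for all bounded solutions of the norm relations. This does not exclude a decomposition with matrices depending on finer invariants of $\Pi$. We leave that question open, as well as the case of supercuspidal or non-ordinary special components.

\section{Integration on local unit groups}
\label{sect:local}

Fix an isomorphism $\CC \cong \overline{\QQ}_p$ and a finite extension $E/\Qp$, which we enlarge when convenient. Let $\cO$ be its ring of integers, $\FF$ its residue field, and $v_p$ the valuation with $v_p(p) = 1$. For a compact abelian $p$-adic Lie group $G$ we write $C^{\la}(G)$, $C^h(G)$ for the $E$-valued locally analytic and order $h$ functions, as in \cite{colmez-fns} and \cite[\S 2]{loeffler}. We write $D^{\la}(G)$ for the dual of $C^{\la}(G)$, and $\Lambda_E(G) = \cO[[G]][1/p]$ for the bounded measures.

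\subsection{Refinements and lattices}

Let $F/\Qp$ be finite, with ramification index $e$, uniformizer $\varpi$ and residue field of order $q$. Put $U = U_0 = \cO_F^\times$ and $U_n = 1 + \varpi^n \cO_F$. We embed $U$ in $\GL_2(F)$ by $u \mapsto \diag(u,1)$, and let it act on functions by $(u\varphi)(x) = \varphi(u^{-1}x)$. For a ball $B = b + \varpi^n \cO_F$ put $g_B = \smat{\varpi^n}{b}{0}{1}$.

Let $V = \pi \otimes W$, where $\pi$ is a smooth irreducible infinite-dimensional representation of $\GL_2(F)$ and $W$ is an irreducible $\Qp$-algebraic representation. We assume that $V$ has $\cO^\times$-valued central character. With multi-indices indexed by the embeddings $F \to E$, we realize $W$ as the span of the functions $x^j$ on $F$, $0 \le j \le k$, with
\[ \smat{t}{b}{0}{1} f(x) = t^w f\big((x-b)/t\big). \]
The central character of $W$ is $z^{2w-k}$.

We realize $\pi$ in its Kirillov model for an additive character $\psi$ of conductor $\cO_F$, so that $\smat{t}{b}{0}{1}\xi(y) = \psi(by)\xi(ty)$. This model is spanned by $C_c^\infty(F^\times)$ and at most two further functions $1_{\cO_F} \eta_i$. If $\pi$ is special there is one character $\eta_1$. If $\pi$ is a principal series, there are either two distinct characters $\eta_1, \eta_2$, in which case we call $\pi$ \emph{regular}, or a character $\eta_1$ and the function $\eta_2 = \eta_1 \cdot \ord$. We take a model of $\pi$ over $E$ containing the vectors $1_{\cO_F}\eta_i$.

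\begin{definition}
The $\eta_i$ are the \emph{refinements} of $V$. If $\eta_i$ is a character, put $\alpha_i = q\eta_i(\varpi)$ and $\varepsilon_i = \eta_i|_U$; otherwise put $\alpha_2 = \alpha_1$ and $\varepsilon_2 = \varepsilon_1$. The \emph{slope} of $\eta_i$ is $h_i = e\, v_p(\varpi^w \alpha_i)$. We call $V$ \emph{ordinary} if it has a refinement of slope $0$.
\end{definition}

For a principal series of $\GL_2(\Qp)$, the condition on the central character gives $h_1 + h_2 = k+1$.

Suppose $W$ is trivial and $\pi$ is unramified, with Hecke eigenvalue $a$ and with $\varpi$ in the centre acting by $\omega \in \cO^\times$. The balls in $F$ form the vertex set $\cB$ of the Bruhat--Tits tree. Each ball $B$ has a parent $B^+$ and $q$ children $B'$. Sending $[B]$ to the translate by $g_B$ of the spherical vector identifies $V$ with $E[\cB]/(T-a)$, where
\begin{equation}\label{eq:T}
 T[B] = \omega [B^+] + \textstyle\sum_{B'} [B'].
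\end{equation}

\begin{proposition}\label{prop:norm}
The representation $V$ has an invariant norm in each of the following cases:
\begin{enumerate}[(a)]
 \item $V$ is ordinary;
 \item $F = \Qp$ and $\pi$ is a principal series with $h_1, h_2 > 0$, regular if $p = 2$;
 \item $W$ is trivial, $\pi$ is unramified and $a \in \cO$.
\end{enumerate}
\end{proposition}

\begin{proof}
In case (a), if $\pi$ is a principal series then $V$ embeds in the continuous induction of a unitary character, and we use the supremum norm. If $\pi$ is special then $k = 0$, and $V$ is a unitary twist of the Steinberg representation, which has the invariant lattice $C^\infty(\PP^1(F), \cO)/\cO$.

Case (b) is a theorem of Berger and Breuil \cite{bergerbreuil} for regular $\pi$ (see also \cite[Theorem 1.3]{cdp}), and of Pa\v{s}k\={u}nas \cite{paskunas} otherwise.

In case (c), choose for each vertex $B$ a neighbour $s(B)$ further from a fixed base vertex. The elements $(T-a)[B]$, together with the vertices outside the image of $s$, form a basis of $\cO[\cB]$. So $\cO[\cB]/(T-a)$ is an $\cO$-free invariant lattice.
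\end{proof}

From now on we assume that $V$ has an invariant norm. The next result is due to Vign\'eras \cite{vigneras}.

\begin{proposition}\label{prop:resolution}
There is an invariant lattice $V_0 \subset V$, containing no line, and an exact sequence $0 \to C_1 \to C_0 \to V_0 \to 0$ in which each $C_a$ is compactly induced from a finite free $\cO$-module over an open subgroup that contains the centre and is compact modulo it.
\end{proposition}

\begin{proof}
For a vertex $x$ let $V_x = \pi^{K_x} \otimes W$, where $K_x$ is the principal congruence subgroup at $x$ of a fixed large level. By \cite{schneiderstuhler}, the oriented chain complex
\[ 0 \to \textstyle\bigoplus_{\text{edges } xy} (V_x \cap V_y) \xrightarrow{\ \partial\ } \bigoplus_x V_x \to V \to 0 \]
is exact. Let $C_1$ and $C_0$ consist of the chains whose coefficients have norm $\le 1$, and let $V_0$ be the image of $C_0$. The coefficient of a $1$-chain $c$ on an edge is, up to sign, the sum in $V$ of the coefficients of $\partial c$ on one side of that edge. So $\partial c \in C_0$ implies $c \in C_1$.
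\end{proof}

Let $\hV \supset V$ be the completion for $V_0$, and $\hV^*$ its continuous dual, which is a $\Lambda_E(U)$-module. All lattices finitely generated over $\cO[\GL_2(F)]$ are commensurable, so $\hV$ depends only on $V$.

\subsection{The distribution attached to a refinement}

For $\varphi \in C_c^\infty(F)$ let $\hat\varphi(y) = \int \varphi(x)\psi(xy)\,dx$, where $\cO_F$ has volume 1. Define a $V$-valued map on locally polynomial functions of degree $\le k$ by
\[ \iota_i(\varphi f) = \hat\varphi\, \eta_i \otimes f \qquad (f \in W). \]
It satisfies $u \cdot \iota_i(\varphi) = \varepsilon_i(u) u^w \iota_i(u \varphi)$ for $u \in U$. For $B = b + \varpi^n\cO_F$ we have
\begin{equation}\label{eq:growth}
 \iota_i\Big( 1_B(x) f\big(\tfrac{x-b}{\varpi^n}\big) \Big) = (\varpi^w \alpha_i)^{-n} g_B \big( 1_{\cO_F}\eta_i \otimes f \big),
\end{equation}
except that $\eta_2$ is replaced on the right by $\eta_2 - n\eta_1$ in the non-regular case. Thus $\iota_i$ is defined over $E$, and for fixed $f$ the vector \eqref{eq:growth} has norm $O(p^{nh_i/e})$, uniformly in $b$.

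\begin{proposition}\label{prop:extend}
Suppose $0 \le h_i < 1$, or $F = \Qp$ and $0 \le h_i < k+1$. Then the restriction of $\iota_i$ to functions on $U$ extends uniquely to a bounded map $C^{h_i}(U) \to \hV$.
\end{proposition}

\begin{proof}
For $F = \Qp$ this is the theorem of Amice--V\'elu and Vishik \cite[Th\'eor\`eme II.3.2]{colmez-fns}, whose proof applies to Banach-valued distributions. If $h_i < 1$, approximate $\varphi \in C^{h_i}(U)$ by step functions $\varphi_m$, obtained by evaluating at one point of each coset of $p^m\cO_F$. Then $\varphi_{m+1} - \varphi_m$ has supremum $o(p^{-mh_i})$, so $\iota_i(\varphi_m)$ converges by \eqref{eq:growth}, and the limit is bounded in terms of the norm of $\varphi$. If $\varphi$ is locally polynomial of degree $\le k$, then $\iota_i(\varphi - \varphi_m)$ has norm $O(p^{m(h_i-1)})$, so the limit is $\iota_i(\varphi)$.
\end{proof}

For such a refinement we obtain a bounded $U$-equivariant map
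\[ \nu_i : C^{h_i}(U) \to \hV, \qquad \nu_i(\varphi) = \iota_i(\varepsilon_i x^w \varphi). \]

\subsection{Primes of degree one}
\label{sect:degreeone}

Assume we are in case (b) of Proposition \ref{prop:norm}. Choose $\Gamma = 1 + p^m\Zp \subseteq 1 + 2p\Zp$ on which $\varepsilon_1$ and $\varepsilon_2$ are trivial, with generator $\gamma$. Restricting to functions supported on $\Gamma$, define the $\Lambda_E(\Gamma)$-module
\[ M = \big\{ (\lambda \circ \nu_1, \lambda \circ \nu_2)|_\Gamma : \lambda \in \hV^* \big\} \subseteq D^{\la}(\Gamma)^2. \]

\begin{theorem}\label{thm:free}
The module $M$ is free of rank $2$, and a basis of it has non-zero determinant.
\end{theorem}

\begin{proof}
Let $\chi$ be a character of $\Gamma$ of conductor $p^n$, $n \ge 2m$, extended by zero to $\Qp$. There is $c$ of valuation $-n$ such that $\chi(1+t) = \psi(-ct)$ for $t \in p^{n-m}\Zp$. Then $\chi(x+t) = \psi(-ct)\chi(x)$ for all $x \in \Qp$ and all such $t$. So $\hat\chi$ is supported on $c + p^{m-n}\Zp = c\Gamma$, where $\eta_1$ and $\eta_2$ are constant. Hence the vectors
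\[ \nu_i(\chi x^{j-w}) = \hat\chi\,\eta_i \otimes x^j \qquad (i = 1,2) \]
are proportional, for each $0 \le j \le k$.

Regard $D^{\la}(\Gamma)$ as the ring of analytic functions on the open disc of characters $\theta$ of $\Gamma$. For $\mu, \mu' \in M$, the determinant $\det(\mu, \mu')$ therefore vanishes at all the characters $\chi x^{j-w}$ above. So, for a fixed large $N$, it is divisible by
\[ \ell(\theta) = \prod_{j=0}^k \frac{\log\big(\theta(\gamma)\gamma^{w-j}\big)}{\big(\theta(\gamma)\gamma^{w-j}\big)^{p^N} - 1}, \]
whose zeros are simple. On the disc of radius $p^{-1/p^n}$, the supremum norm of $\det(\mu,\mu')$ is $O(p^{n(h_1+h_2)}) = O(p^{n(k+1)})$, while that of $\ell$ is bounded below by a positive multiple of $p^{n(k+1)}$. These norms are multiplicative, so $\det(\mu,\mu')/\ell \in \Lambda_E(\Gamma)$.

By \eqref{eq:growth}, the two vectors $\nu_i(x^{-w}1_\Gamma)$ are linearly independent. By Hahn--Banach we can thus find $\mu_1, \mu_2 \in M$ whose determinant does not vanish at $x^{-w}$. As $D^{\la}(\Gamma)$ is a domain, the map
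\[ \mu \mapsto \big( \det(\mu,\mu_2)/\ell,\ \det(\mu_1,\mu)/\ell \big) \]
embeds $M$ in $\Lambda_E(\Gamma)^2$. Since $\Lambda_E(\Gamma)$ is a principal ideal domain and $M$ contains $\mu_1$ and $\mu_2$, the result follows.
\end{proof}

\begin{definition}
A \emph{logarithm matrix} for $V$ is a matrix $\Log = (\Log(i,s))$ over $D^{\la}(\Gamma)$, with rows $i \in \{1,2\}$ and columns $s \in \{\sharp,\flat\}$, such that row $i$ has order $h_i$, $\det \Log \neq 0$, and $M \subseteq \Log \cdot \Lambda_E(\Gamma)^2$.
\end{definition}

By Theorem \ref{thm:free}, any basis of $M$ is a logarithm matrix.

\begin{proposition}\label{prop:coleman}
For any logarithm matrix there are bounded $U$-equivariant maps $c_\sharp, c_\flat : C^0(U) \to \hV$ such that, for every continuous character $\theta$ of $U$ with values in a finite extension of $E$,
\begin{equation}\label{eq:local}
 \nu_i(\theta) = \sum_s \Log(i,s)(\theta)\, c_s(\theta).
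\end{equation}
\end{proposition}

\begin{proof}
For $\lambda \in \hV^*$ there are unique $\Col_s(\lambda) \in \Lambda_E(\Gamma)$ with $(\lambda\circ\nu_i)|_\Gamma = \sum_s \Log(i,s)\Col_s(\lambda)$. Evaluating this equation on locally analytic functions shows that the graph of $\Col : \hV^* \to \Lambda_E(\Gamma)^2$ is closed for the weak-$*$ topologies. So $\Col$ is bounded, by the closed graph theorem. Since closed balls are weak-$*$ compact, it is also weak-$*$ continuous on the unit ball.

By Schikhof duality \cite[Theorem 1.2]{schneiderteitelbaum}, such maps between dual spaces are exactly the transposes of bounded maps. So $\Col_s$ is the transpose of a bounded $\Gamma$-equivariant map $c_s: C^0(\Gamma) \to \hV$, and \eqref{eq:local} holds with $\nu_i$ and $c_s$ evaluated at $\theta 1_\Gamma$. Extend $c_s$ to $C^0(U)$ by equivariance, and use $\theta = \sum_{u \in U/\Gamma} \theta(u)\, u\cdot(\theta 1_\Gamma)$.
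\end{proof}

\begin{remark}
Theorem \ref{thm:free} is a counterpart, on the $\GL_2$ side, of freeness results for $(\varphi,\Gamma)$-modules \cite{colmez-gl2} and Wach modules \cite{llz}, and $\Col$ plays the role of the Coleman maps of \cite{llz}. See \cite{zhou} for the link between the two sides over $\QQ$, and \cite{sprung, gajeklei} for explicit matrices in small weight.
\end{remark}

\subsection{A converse result for primes of higher degree}

Let $W$ be trivial and $\pi$ unramified, with $v_p(a) > 0$. An element $\lambda \in \hV^*$ is then a bounded function on $\cB$ which is an eigenfunction of \eqref{eq:T}. The elements $\Theta_n = \sum_{u \in U/U_n} \lambda(u + \varpi^n\cO_F)\,[u]$ satisfy the three-term norm relation of Mazur--Tate elements, as in \cite{haran}. For a character $\chi$ of $U$ of conductor $\varpi^n$, $n \ge 1$, put $\Theta_\lambda(\chi) = \chi(\Theta_n)$.

\begin{theorem}\label{thm:nogo}
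Suppose $F \ne \Qp$, and let $H \subset U$ be a closed subgroup of infinite index.
\begin{enumerate}[(i)]
 \item Every bounded $U$-equivariant map $C^0(U/H) \to \hV$ is zero.
 \item There is no finite set of functions $\ell_1, \dots, \ell_t$ on the non-trivial finite-order characters of $U/H$ such that every $\Theta_\lambda$ is given on these characters by $\sum \ell_s L_s$ with $L_s \in \Lambda_E(U/H)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) We use the lattice $\cO[\cB]/(T-a)$. Its reduction is $N = C/TC$, where $C = \FF[\cB]$, and $T$ is injective on $C$. A non-zero map may be scaled to have non-zero reduction $\bar c$. Put $H_m = HU_m$ and $v_m = \bar c(1_{H_m}) \in N^{H_m}$. These are compatible under corestriction, and it suffices to show that they all vanish.

Define the \emph{depth} of $b + \varpi^n\cO_F$ to be $\max(0, n - \ord b)$. A ball of depth $n$ has stabilizer $U_n$, and if $n \ge 1$ then $U_n/U_{n+1}$ permutes its children simply transitively.

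\emph{Step 1: each $v_m$ lifts to $C^{H_m}$.} The obstructions $\delta_m \in H^1(H_m, C)$ are compatible under corestriction and killed by $T$. The module $C$ is a direct sum of finite modules $A$, one for each $U$-orbit, and we consider the components of $\delta_m$ separately. Their restrictions to the finite group $H^1(H,A)$ form a norm-compatible sequence, so they vanish. Thus the components lie in $H^1(H_m/H, A^H)$.

Let $d = \dim U/H$. For large $m$ the group $H_m/H \cong \Zp^d$ acts trivially on $A^H$, and $H_{m+e}/H$ is its subgroup of $p$-th powers. Corestriction between them is $p^{d-1}$ times an isomorphism. So $\delta_m = 0$ if $d \ge 2$.

If $d = 1$, then for large $m$ we can identify $H^1(H_m/H, A^H)$ with the coinvariants $(A^H)_{H_m}$, corestriction being the natural projection. So $(\delta_m)$ is given by an $H$-invariant function $f : \cB \to \FF$ such that
\begin{equation}\label{eq:harmonic}
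 f(B^+) + \omega \textstyle\sum_{B'} f(B') = 0 \quad \text{for all } B.
\end{equation}
Moreover, since $\delta_m$ has only finitely many non-zero components, we have for each large $m$
\begin{equation}\label{eq:finite}
 \textstyle\sum_{B \in H \backslash X} f(B) = 0 \quad \text{for all but finitely many $H_m$-orbits } X.
\end{equation}
By \eqref{eq:harmonic}, if $f$ vanishes in depth $n+2$ then it vanishes in depth $n$. Fix a parity of $n$. If $H \cap U_{n+1} \ne H \cap U_{n+2}$, then the children of a ball of depth $n+1$ fall into $(H \cap U_{n+1})$-orbits of size divisible by $p$, so $f$ vanishes in depth $n$. We may therefore assume that $H \cap U_{n+1} = H \cap U_{n+2}$, that is $[H_{n+1} : H_{n+2}] = q$, for all large $n$ of this parity. Now
\[ p^2 = [H_n : H_{n+2e}] \ge q^e = p^{[F:\Qp]} \ge p^2, \]
so $H_n = H_{n+1}$ for these $n$. Then \eqref{eq:harmonic} says that the value of $f$ on an $H$-orbit of depth $n$ is $-\omega$ times the sum of its values on the $q$ orbits of depth $n+2$ below it. Iterating this, and applying \eqref{eq:finite} with $m = n$, we find that $f$ vanishes in depth $n$. Hence $f = 0$ and $\delta_m = 0$.

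\emph{Step 2: $v_m = 0$.} Fix $m \ge 1$, and choose $m' > m$ such that $H_{m'} \not\supseteq U_{m+1}$. By Step 1, $v_m$ is a combination of corestrictions of sums over $H_{m'}$-orbits. For an orbit of depth $n$, this corestriction is $[H_m \cap U_n : H_{m'} \cap U_n]$ times the sum over an $H_m$-orbit. If $n \le m+1$, the index is divisible by $p$. If $n \ge m+2$, the $H_m$-orbit is a union of $U_{n-2}$-orbits, each of which is the set of all grandchildren of some ball $B$. The sum of these grandchildren is $T(\sum_{B'} [B']) - q\omega[B]$, which is zero in $N$. This proves (i).

(ii) Let $P$ be the set of functions $\Theta_\lambda$ on these characters, for $\lambda$ in the unit ball. It is a compact $p$-torsion-free $\cO[[U/H]]$-module, being a quotient of that ball by a closed submodule. If the $\ell_s$ exist, then $P[1/p]$ is finitely generated over the noetherian ring $\Lambda_E(U/H)$. So there is a finitely generated $P_0 \subseteq P$ with $P = \bigcup_n (P \cap p^{-n}P_0)$. By Baire's theorem one of these subgroups is open, and hence $P$ is finitely generated.

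For each $\chi$, the vector $\sum_u \chi(u)[u + \varpi^n\cO_F]$ is non-zero in $V$, since its Kirillov function takes a non-zero multiple of a Gauss sum as its value at $\varpi^{-n}$. So some $\Theta_\lambda(\chi)$ is non-zero. As these characters are Zariski dense, $P$ is faithful. A faithful finitely generated module over the reduced noetherian ring $\cO[[U/H]]$ has a non-zero homomorphism to this ring, which is automatically continuous. By Schikhof duality this contradicts (i).
\end{proof}

\section{Uniqueness of distributions on ray class groups}
\label{sect:unique}

Let $K$ be a number field, $\Sigma$ the set of primes above $p$, and $G$ the narrow ray class group modulo $p^\infty$. From now on $U = \prod_{\fp\in\Sigma} U_\fp$ with $U_\fp = \cO_{K,\fp}^\times$. The map $U \to G$ has finite cokernel, and its kernel is the closure of the totally positive units.

Choose torsion-free open pro-$p$ subgroups $U'_\fp \subseteq U_\fp$ whose images $H_\fp$ generate a torsion-free subgroup of $G$. In this section we write $G$ additively, and put $H_{\um} = \sum_\fp p^{m_\fp} H_\fp$ for $\um \in \ZZ_{\ge 0}^\Sigma$. Fix real numbers $h_\fp \ge 0$.

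\begin{definition}
A distribution $\mu \in D^{\la}(G)$ is \emph{$\uh$-admissible} if there is a constant $C$ such that
\[ v_p\, \mu(\varphi) \ge C - \textstyle\sum_\fp h_\fp m_\fp \]
whenever $\varphi$ is supported on a coset of some $H_{\um}$, and is given there by a polynomial over $\cO$ in the coordinates for a $\Zp$-basis of $H_{\um}$.
\end{definition}

For constant polynomials this is the growth condition on the ray class distributions of \cite[\S 3]{loeffler}. For a continuous homomorphism $\ell : G \to \Qp$, let $\supp \ell$ be the set of $\fp$ with $\ell(H_\fp) \ne 0$; these are the primes that ramify in the corresponding $\Zp$-extension. Put $h(\ell) = \sum_{\fp \in \supp \ell} h_\fp$.

\begin{theorem}\label{thm:unique}
The $\uh$-admissible distributions are determined by their values at finite-order characters if and only if
\begin{equation}\label{eq:span}
 \Hom(G,\Qp) \text{ is spanned by the elements $\ell$ with } h(\ell) < 1.
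\end{equation}
\end{theorem}

\begin{proof}
Suppose $\ell_1, \dots, \ell_d$ is a basis with $h(\ell_i) < 1$, scaled to take values in $\Zp$. Let $\mu$ be admissible and zero on locally constant functions. We show that $\mu(1_X P) = 0$ for every compact open $X$ and every monomial $P$ in the $\ell_i$, by induction on the degree. Such functions span a dense subspace of $C^{\la}(G)$, so this gives $\mu = 0$.

Write $P = \ell_i Q$, and choose $m$ such that $X$ is a union of cosets of $H_{(m, \dots, m)}$. For $n \ge m$, put $m_\fp = n$ if $\fp \in \supp\ell_i$ and $m_\fp = m$ otherwise. On a coset $y + H_{\um} \subseteq X$ we have
\[ P = (\ell_i - \ell_i(y))\,Q + \ell_i(y)\, Q. \]
The second term contributes nothing, by induction, and the first is $p^n$ times an integral polynomial. So $v_p\,\mu(1_X P) \ge C' + n(1 - h(\ell_i))$ with $C'$ independent of $n$, and we let $n \to \infty$.

Conversely, if \eqref{eq:span} fails, choose a non-zero $v \in H_{\underline 0}$ killed by all $\ell$ with $h(\ell) < 1$. Let $\mu(\varphi)$ be the derivative of $\varphi$ at $0$ in the direction $v$. This distribution is non-zero and kills locally constant functions; we claim it is admissible.

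Given $\um$, put $\Sigma_t = \{\fp : m_\fp \ge t\}$. Let $t_0$ be the largest $t \ge 1$ with $\sum_{\fp \in \Sigma_t} h_\fp \ge 1$, or $0$ if there is none. Then
\[ t_0 \le \sum_{t \ge 1} \sum_{\fp \in \Sigma_t} h_\fp = \sum_\fp h_\fp m_\fp. \]
Every $\ell$ supported in $\Sigma_{t_0+1}$ kills $v$. So $p^c v \in \sum_{\fp \notin \Sigma_{t_0+1}} H_\fp$ for some $c$, which can be taken independent of $\um$ because $\Sigma$ has finitely many subsets. Hence $p^{c+t_0}v \in H_{\um}$, and $v_p\,\mu(\varphi) \ge -c-t_0$ for every integral polynomial $\varphi$ on $H_{\um}$.
\end{proof}

\begin{example}
Condition \eqref{eq:span} holds if $\sum h_\fp < 1$, or if $K$ is imaginary quadratic, $p$ splits and both $h_\fp < 1$. These are the two hypotheses under which $p$-adic $L$-functions are constructed in \cite[\S 4.3]{loeffler}. It also accounts for the cubic and quartic examples of \cite[\S 3.4]{loeffler}. Unlike the converse result of \cite[\S 3.2]{loeffler}, the theorem does not assume Leopoldt's conjecture.
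\end{example}

\begin{example}\label{ex:half}
In trivial weight with vanishing Hecke eigenvalues, the slopes are $h_\fp = \frac12 [K_\fp : \Qp]$. A non-zero $\ell$ with $h(\ell) < 1$ is then supported at a single prime of degree one. Since $\ell$ kills the totally positive units, which embed in $U_\fp = \Zp^\times$, the unit group must be finite. So \eqref{eq:span} holds exactly when $K = \QQ$, or $K$ is imaginary quadratic with $p$ split.
\end{example}

\section{Construction of signed $p$-adic $L$-functions}

\subsection{Modular symbols}

Let $\Pi$ be a cuspidal automorphic representation of $\GL_2/K$, with central character $\omega_\Pi$, which is cohomological with coefficients in the dual of an irreducible algebraic representation $W = \bigotimes_\fp W_\fp$. Let $r = r_1 + r_2 - 1$ be the unit rank of $K$.

The character $z \mapsto \omega_\Pi(z) z_p^{2w-k}$ of the finite id\`eles is trivial on $K^\times$, and hence is $\cO^\times$-valued. So \S\ref{sect:local} applies to $V_\fp = \Pi_\fp \otimes W_\fp$. All slopes are $\ge 0$, because the $\varpi^w\alpha_i$ are eigenvalues of a Hecke operator preserving integral cohomology. We assume that each $V_\fp$ has an invariant norm. We now write $V$ and $V_0$ for the tensor products over $\fp \in \Sigma$, which are representations of $G_p = \GL_2(K\otimes\Qp)$, and $\hV$ for the completion.

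Let $K^p = K_1(\fn) \subset \GL_2(\AA_f^p)$, where $\fn$ is the prime-to-$p$ conductor of $\Pi$. Let $\cG$ be the group of matrices in $\GL_2(K)$ with totally positive determinant, modulo scalars, and let $\Delta = \operatorname{Div}^0 \PP^1(K)$. For $R = \cO$ or $E$, and an $R[G_p]$-module $N$ with the same central character as $V$, let $\cA(N)$ be the module of functions
\[ \phi: \GL_2(\AA_f^p)/K^p \to \Hom_R(N,R) \]
transforming by $\omega_\Pi$ under the centre. The group $\cG$ acts on it by $(\gamma\phi)(g)(v) = \phi(\gamma^{-1}g)(\gamma^{-1}v)$. Following \cite{spiess, deppe, gehrmann}, we put
\[ H^b(N) = H^b\big(\cG, \Hom(\Delta, \cA(N))\big). \]
Let $\cH^b$ be the $\omega_\Pi$-part of $\varinjlim_{K_p} H^b_c(Y(K^pK_p), W^*)$, where $Y(K^pK_p)$ is the locally symmetric space of that level. A subscript $\Pi$ denotes the generalized eigenspace for the Hecke operators away from $p\fn$.

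\begin{proposition}\label{prop:class}
We have $H^r(V_0) \otimes_\cO E = H^r(V)$, and
\[ H^r(V)_\Pi = \Hom_{G_p}(\Pi_p, \cH^{r+1}_\Pi). \]
The latter space is a sum of $2^{r_1}$ lines, indexed by signs at the real places.
\end{proposition}

\begin{proof}
The tensor product of the resolutions of Proposition \ref{prop:resolution} is a finite resolution $C_\bullet \to V_0$ by compactly induced modules, and $C_\bullet \otimes E = C_\bullet^{\mathrm{sm}} \otimes W$ for a resolution $C_\bullet^{\mathrm{sm}}$ of $\Pi_p$. Since $\cO$ is complete, $\Hom_\cO(-,\cO)$ is exact on torsion-free modules. So there is a spectral sequence $H^b(C_a) \Rightarrow H^{a+b}(V_0)$, and likewise over $E$.

By Shapiro's lemma, $H^b(C_a)$ is a finite sum of groups $\Ext^b_{\cG'}(\Delta, A)$, with $\cG' \subset \cG$ arithmetic and $A$ finite free over $\cO$. By \cite{borelserre}, $\Delta$ has a resolution by finitely generated projective $\ZZ[\cG']$-modules, and $\Ext^b_{\cG'}(\Delta, A \otimes E)$ is compactly supported cohomology in degree $b+1$. Hence
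\[ H^b(C_a) \otimes E = H^b(C_a \otimes E) = \Hom_{G_p}(C_a^{\mathrm{sm}}, \cH^{b+1}), \]
and these spaces are finite-dimensional. Comparing the two spectral sequences gives the first assertion.

By \cite{harder} and strong multiplicity one, $\cH^b_\Pi$ is the contribution of $\Pi$ to cuspidal cohomology. It vanishes for $b \le r$, and for $b = r+1$ it consists of one copy of $\Pi_p$ for each choice of signs. So the $\Pi$-part of the spectral sequence has a single term in total degree $r$, which gives the remaining assertions.
\end{proof}

Fix $\Phi \in H^r(V)_\Pi$ with non-zero component in each of these lines; this is a choice of periods. We regard it as an element of $H^r(V_0) \otimes E$.

\subsection{Evaluation}

Let $\cE \cong \ZZ^r$ be a finite-index subgroup of the totally positive units, embedded in $\cG$ by $u \mapsto \diag(u,1)$, and fix an orientation of it. It fixes the divisor $(\infty) - (0)$ and the cosets $\diag(t,1)K^p$, for $t \in \AA_f^{p,\times}$. Restricting $\Phi$ to $\cE$ and evaluating at these gives an element
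\[ \lambda_t \in H^r(\cE, \hV^*) \cong H_0(\cE, \hV^*). \]
In particular $\lambda_t$ is a well-defined bounded linear form on $\hV^{\cE}$.

\begin{definition}
For a continuous $U$-equivariant map $c : C^{\la}(U) \to \hV$, define $L(c) \in D^{\la}(G)$ by
\[ L(c)(\varphi) = \sum_t \lambda_t\big(c(\varphi_t)\big), \qquad \varphi_t(u) = \varphi(tu), \]
where $t \in \AA_f^{p,\times}$ runs over representatives for the narrow class group.
\end{definition}

This makes sense because $\varphi_t$ is $\cE$-invariant. Another representative of the class of $t$ differs from it, up to a unit id\`ele, by a totally positive $\gamma \in K^\times$ which is a unit above $p$. This translates both $\lambda_t$ and $\varphi_t$ by $\gamma_p \in U$, so $L(c)$ is independent of the representatives. If $c$ extends to a bounded map on $C^0(U)$, then $L(c) \in \Lambda_E(G)$. For a character $\theta$ of $G$ we have
\begin{equation}\label{eq:char}
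 L(c)(\theta) = \sum_t \theta(t)\, \lambda_t\big(c(\theta|_U)\big).
\end{equation}

We call $\theta$ \emph{critical} if $\theta(t) = \chi(t)\,t_p^{\,j-w}$ on finite id\`eles, for an algebraic Hecke character $\chi$ and some $0 \le j \le k$. In trivial weight these are the finite-order characters. Write $L(\Pi,\chi)$ for the value at $s = \frac12$ of the standard $L$-function of $\Pi \otimes \chi$, without archimedean factors. For $\xi \in \Pi_\fp$, let $Z(\xi,\chi_\fp)$ be the value at $s = 0$ of the entire function
\[ L(\Pi_\fp\otimes\chi_\fp, s + \tfrac12)^{-1} \int_{K_\fp^\times} \xi(y)\chi_\fp(y)|y|^s\, d^\times y, \]
where $U_\fp$ has volume $1$. Let $\delta$ be a finite id\`ele generating the different. We take for our local additive characters the components of $x \mapsto \psi_K(x/\delta)$, where $\psi_K$ is the standard character of $\AA_K/K$.

\begin{proposition}\label{prop:values}
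There are constants $\Omega(\chi_\infty) \in \CC^\times$, depending on $\chi$ only through $\chi_\infty$, with the following property. If $\theta$ is critical and $U$ acts on $\xi = \bigotimes \xi_\fp \in \Pi_p$ by $\chi^{-1}$, then
\[ \sum_t \theta(t)\,\lambda_t(\xi \otimes x^j) = \frac{L(\Pi,\chi)}{\chi(\delta)\,\Omega(\chi_\infty)} \prod_{\fp \in \Sigma} Z(\xi_\fp, \chi_\fp). \]
\end{proposition}

\begin{proof}
This is the usual modular symbol formula. Under Proposition \ref{prop:class}, each sign component of $\Phi(\xi) \in \cH^{r+1}$ is a fixed non-zero multiple of the class of the differential form attached to $\xi^p \otimes \xi$, where $\xi^p$ is the new vector away from $p$. The number $\lambda_t(\xi\otimes x^j)$ is the integral of $\Phi(\xi)$, paired with $x^j$, over the torus cycle $\cE \backslash \RR_{>0}^{r+1}$ at $t$. Summing over $t$ gives a constant multiple of the Hecke integral
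\[ \int_{K^\times\backslash\AA_K^\times} \phi(\diag(y,1))\chi(y)\,d^\times y \]
of a cusp form $\phi$ with finite part $\xi^p\otimes\xi$. This is a product of local integrals. The finite places give $\chi(\delta)^{-1} L(\Pi,\chi)\prod Z(\xi_\fp,\chi_\fp)$. The archimedean integral depends only on $\chi_\infty$, and for $0 \le j \le k$ it is a non-zero multiple of a product of $\Gamma$-values, by the computation of Hida \cite{hida} (see also \cite{bw}).
\end{proof}

\subsection{The $p$-adic $L$-functions and their decomposition}

Choose at each $\fp$ a refinement $\eta_\fp$ satisfying the hypothesis of Proposition \ref{prop:extend}. Let $h_\fp$, $\varepsilon_\fp$ and $\nu_\fp$ be its slope, character and associated map, and put
\[ L_{\underline\eta} = L\big(\textstyle\bigotimes_\fp \nu_\fp\big) \in D^{\la}(G). \]
This is a finite sum of translates of pushforwards of distributions of order $(h_\fp)_\fp$ on $U$, that is, of bounded linear forms on $\widehat\bigotimes\, C^{h_\fp}(U_\fp)$. By \eqref{eq:char} and Proposition \ref{prop:values}, for critical $\theta$ we have
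\begin{equation}\label{eq:interp}
 L_{\underline\eta}(\theta) = \frac{L(\Pi,\chi)}{\chi(\delta)\,\Omega(\chi_\infty)} \prod_{\fp} Z_\fp, \qquad Z_\fp = Z\big( (\varepsilon_\fp\chi_\fp 1_{U_\fp})^{\wedge}\, \eta_\fp,\ \chi_\fp \big).
\end{equation}
For instance, suppose $\Pi_\fp$ is unramified and $\eta_\fp$ is a character. Let $\alpha = q\eta_\fp(\varpi)$, and let $\beta$ be the other root of the Hecke polynomial. Computing the Fourier transform gives the familiar factors
\[ Z_\fp = \begin{cases}
 (\alpha\chi_\fp(\varpi))^{-n} \sum_{b \in (\cO_K/\fp^n)^\times} \chi_\fp(b)\psi(b/\varpi^n) & \text{if $\chi_\fp$ has conductor $\fp^n \neq (1)$,}\\
 \big(1 - \alpha^{-1}\chi_\fp(\varpi)^{-1}\big)\big(1 - \beta\chi_\fp(\varpi)/q\big) & \text{if $\chi_\fp$ is unramified.}
\end{cases} \]

\begin{theorem}\label{thm:characterize}
Suppose $W$ is trivial, $\Pi$ is unramified above $p$, and $h_\fp < 1$ for all $\fp$. Then $L_{\underline\eta}$ is $\uh$-admissible. It is the only $\uh$-admissible distribution satisfying \eqref{eq:interp} if and only if \eqref{eq:span} holds.
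\end{theorem}

\begin{proof}
Invariant norms exist by Proposition \ref{prop:norm}(c). An integral polynomial on a coset of $H_{\um}$ pulls back to an $\cO$-linear combination of products of monomials on cosets of the groups $(U'_\fp)^{p^{m_\fp}}$, in coordinates for those groups. Such a monomial has norm $O(p^{h_\fp m_\fp})$ in $C^{h_\fp}(U_\fp)$, uniformly in its degree. This proves admissibility, and the rest is Theorem \ref{thm:unique}.
\end{proof}

We now come to the main result. Let $S$ be the set of $\fp \in \Sigma$ for which $V_\fp$ is not ordinary.

\begin{theorem}\label{thm:main}
Let $K$ be any number field and $\Pi$ a cuspidal cohomological representation of $\GL_2/K$. Suppose that for each $\fp \in S$ we have $K_\fp = \Qp$ and $\Pi_\fp$ is a principal series, regular if $p = 2$. For $\ui \in \{1,2\}^S$, take the refinement $\eta_{i_\fp}$ at $\fp \in S$ and the refinement of slope $0$ at the other primes.

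Then the associated distribution $L_{\ui}$ is defined and satisfies \eqref{eq:interp}, and each $V_\fp$ with $\fp \in S$ has a logarithm matrix $\Log_\fp$. For any choice of these matrices, there are unique bounded measures $L^{\us} \in \Lambda_E(G)$, for $\us \in \{\sharp,\flat\}^S$, such that for all $\ui$
\[ L_{\ui} = \sum_{\us} \Big( \prod_{\fp \in S} \Log_\fp(i_\fp, s_\fp) \Big) L^{\us} \quad \text{in } D^{\la}(G). \]
Here the entries of $\Log_\fp$ are pushed forward along $U_\fp \to G$.
\end{theorem}

\begin{proof}
For $\fp \in S$ the two slopes are positive with sum $k_\fp+1$. So Propositions \ref{prop:norm} and \ref{prop:extend} apply at every prime above $p$, and Theorem \ref{thm:free} gives the logarithm matrices. With the maps of Proposition \ref{prop:coleman}, put
\[ c_{\us} = \bigotimes_{\fp \in S} c_{\fp, s_\fp} \otimes \bigotimes_{\fp \notin S} \nu_\fp, \qquad L^{\us} = L(c_{\us}). \]
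The map $c_{\us}$ is bounded on $C^0(U) = \widehat\bigotimes\, C^0(U_\fp)$, so $L^{\us} \in \Lambda_E(G)$. Taking the tensor product of the identities \eqref{eq:local} and applying \eqref{eq:char}, we see that the two sides of the formula agree at every continuous character of $G$. Hence they are equal.

For uniqueness, note that $U_\fp = \Zp^\times$ embeds in $G$ for $\fp \in S$, as one sees by composing with the cyclotomic character. So each component of the character space of $G$ maps onto the character space of the group $\Gamma \subseteq U_\fp$ of \S\ref{sect:degreeone}. Therefore $\det\Log_\fp$ is not a zero-divisor in $D^{\la}(G)$, and neither is the determinant of $\bigotimes_\fp \Log_\fp$.
\end{proof}

\begin{remark}
If $p$ is odd and totally split, the theorem applies to every cuspidal cohomological $\Pi$ of level prime to $p$. For $K$ imaginary quadratic with $p$ split, the $L_{\ui}$ are determined by their order and their critical values, so up to normalization they are the functions of \cite{loeffler, williams}. Even in this case the theorem removes the hypotheses on the eigenvalues and the class number made in \cite{deo}.
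\end{remark}

\begin{remark}
The existence of distributions interpolating the critical values, for small slope and arbitrary $K$, is due to \cite{bw}. They too integrate a distribution-valued lift of the classical cohomology class over torus cycles. We have not carried out a detailed comparison of the two constructions, and do not use one.
\end{remark}

\section{Vanishing Hecke eigenvalues}

Suppose now that $p$ splits completely in $K$, that $d = [K:\QQ]$, and that $\Pi$ is unramified with $a_\fp(\Pi) = 0$ at all $\fp \mid p$. Then $\eta_2 = (-1)^{\ord}\eta_1$ at each $\fp$, both slopes are $(k_\fp+1)/2$, and we may take $\Gamma = 1 + 2p\Zp$.

Let $\log^\pm_\fp \in D^{\la}(\Gamma)$ be Pollack's half-logarithms \cite{pollack}, twisted so that their zeros are the characters $\chi x^{j-w}$ with $0 \le j \le k_\fp$ and $\chi \neq 1$ of conductor $p^n$, where $n$ is odd for $\log^+_\fp$ and even for $\log^-_\fp$. These zeros are simple, and both functions have exact order of growth $(k_\fp+1)/2$.

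\begin{proposition}
The matrix $\begin{pmatrix} \log^+_\fp & \log^-_\fp \\ \log^+_\fp & -\log^-_\fp \end{pmatrix}$ is a logarithm matrix for $V_\fp$.
\end{proposition}

\begin{proof}
If $\chi \ne 1$ is a character of $\Gamma$ of conductor $p^n$, then $\hat\chi$ is supported on $p^{-n}\Zp^\times$, where $\eta_2 = (-1)^n\eta_1$. So for $(\mu_1,\mu_2) \in M$, the distribution $\mu_1 \pm \mu_2$ is divisible by $\log^\pm_\fp$. The quotient is bounded, by comparing norms as in Theorem \ref{thm:free}.
\end{proof}

\begin{corollary}\label{cor:pm}
There are unique measures $L^{\us} \in \Lambda_E(G)$, for the $2^d$ choices of $\us \in \{+,-\}^\Sigma$, such that for all $\ui$
\[ L_{\ui} = \sum_{\us} (-1)^{\#\{\fp\, :\, i_\fp = 2,\ s_\fp = -\}} \Big(\prod_{\fp} \log_\fp^{s_\fp}\Big) L^{\us}. \]
\end{corollary}

For $K$ imaginary quadratic and trivial weight, this is the decomposition of \cite[\S 5]{loeffler}. For fields with infinite unit group, Example \ref{ex:half} shows that the interpolation formula does not determine the two sides. The identity nevertheless has consequences for classical $L$-values, such as the following.

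\begin{corollary}
Suppose also that $p$ is odd and that $W$ and $\omega_\Pi$ are trivial. For $n \ge 2$, let $\chi_n$ be the composite of the norm with any Dirichlet character of conductor $p^n$ and order $p^{n-1}$. Let $q_n$ be the sum of $p^m - p^{m-1}$ over $1 \le m \le n-2$ with $m \equiv n \bmod 2$. Fix a parity of $n$. Then either $L(\Pi,\chi_n) = 0$ for all such characters, or there are $\mu \in \QQ$ and $\lambda \in \ZZ_{\ge 0}$ such that, for all large $n$ of this parity,
\[ v_p\left( \frac{L(\Pi,\chi_n)}{\Omega(1)} \right) = \mu - d \left\lfloor \frac{n-1}{2} \right\rfloor + \frac{d\,q_n + \lambda}{p^{n-2}(p-1)}. \]
\end{corollary}

\begin{proof}
Take $\ui = (1,\dots,1)$. Gauss sums of conductor $p^n$, $n \ge 2$, have valuation $n/2$, so the factors $Z_\fp$ in \eqref{eq:interp} are units. Let $s = (-1)^n$. Every $\log_\fp^{-s}$ vanishes at $\chi_n$, so Corollary \ref{cor:pm} gives
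\[ L_{\ui}(\chi_n) = L^{(s,\dots,s)}(\chi_n) \prod_\fp \log_\fp^{s}(\chi_n). \]
We may normalize $\log^s_\fp$ as $\prod_{m \ge 1,\, m \equiv n \bmod 2} \Phi_{p^m}(\gamma)/p$, where $\Phi_{p^m}$ is the cyclotomic polynomial. Its value at $\chi_n$ then has valuation $q_n/(p^{n-2}(p-1)) - \lfloor (n-1)/2 \rfloor$. Finally, the restriction of $L^{(s,\dots,s)}$ to the cyclotomic line is a bounded power series. Either it is zero, or the Weierstrass preparation theorem gives the formula.
\end{proof}

\end{document}
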